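\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\let\parr\bindnasrepma
\setlist{nosep,leftmargin=*}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\QC}{\mathbb{QC}}
\newcommand{\HU}{\mathbb{HU}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\ctrl}{ctrl}
\DeclareMathOperator{\tr}{tr}

\title{Hereditary Unitarity for Higher-Order Quantum Computation}
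\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramsky and Jagadeesan proved that the boundary matrix of every morphism of
their coherent quantum core $\QC$ satisfies both Gram identities in the carrier
$\Perm(\CC)$. These identities are not preserved by composition, so their
theorem does not say which further morphisms can be admitted. We settle this at
every raw type.

There is a greatest extension of $\QC$ in which the Gram identities hold. Its
members, the \emph{hereditarily unitary} morphisms, are the unitary solutions of
finitely many quadratic equations, one for each legal way of feeding single
outputs back to single inputs. This extension contains every extension that is
unitary at first order, admits coherent control at all types, and does not depend
on the value of a loop. The same characterization holds in Hilbert spaces.

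We also show that three natural strengthenings fail. Control can return its
selector in a tensor only at positive codomains. The core $\QC$ does not define
every hereditarily unitary morphism. If only the numerical boundary matrix is
required to be unitary, there is no greatest extension.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In Categorical Quantum Mechanics~\cite{AC04}, compact closure turns a process of
any order into a map from its incoming wires to its outgoing wires. Abramsky and
Jagadeesan~\cite{AJ,AJfull} use this map to express reversibility. Their types
are built from qudits by $\otimes$, $\parr$ and duality, and are interpreted in a
category $\Perm(\CC)$ of linear combinations of Kelly--Laplaza
matchings~\cite{KL80}. A morphism $h:A\to B$ has a boundary matrix
\[
 M(h):\A_A^+\otimes\A_B^-\longrightarrow\A_A^-\otimes\A_B^+ .
\]
Their main theorem gives the Gram identities $M(h)^\dagger M(h)=\id$ and
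$M(h)M(h)^\dagger=\id$ for every $h$ in the category $\QC$ generated by
multiplicative linear logic, register gates, and coherent control with a positive
codomain. It follows that a numerical matrix $\mathbf M(h)$ is unitary, the
property they call essential unitarity.

This is a sufficient condition, and a syntactic one. Many morphisms outside $\QC$
have a unitary boundary. Some are harmless, while others produce non-unitary maps
as soon as they are composed with programs. So we ask: \emph{Exactly which
morphisms can be added to $\QC$ without losing the theorem, and can they all be
added together?}

They can all be added together, and they are recognized by explicit equations.
Put $U=M(h)$ and place an idle copy beside each boundary wire. For a set $K$ of
wires, let $\sigma_K$ swap the wires in $K$ with their copies. A \emph{feedback}
pairs a set $T$ of outputs with a set $J$ of inputs, and a sign rule on the type
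decides which feedbacks are \emph{legal}. Our main theorem
(Theorem~\ref{thm:main}) says that $h$ can be added if and only if $U$ is unitary
and
\begin{equation}
 \label{eq:intro}
 \sum_{K\subseteq J}(-1)^{|K|}\,\sigma_K\,U^\dagger\sigma_T\,U\,\sigma_K=0
 \qquad\text{for every legal feedback.}
\end{equation}
The solutions form a category $\HU$ closed under every constructor of $\QC$. Any
extension of $\QC$ whose \emph{first-order} morphisms are unitary lies in $\HU$.
Thus unitarity of the higher-order boundary is forced by ordinary unitarity.

We then determine the limits of this result. Control with codomain $\R_n\parr B$
is sound for every type $B$, whereas control with codomain $\R_2\otimes B$ is
sound exactly when $B$ is positive (Theorem~\ref{thm:control}). A matching with
four wires lies in $\HU$ but outside even the linear span of $\QC$
(Theorem~\ref{thm:incomplete}). Finally, two extensions of $\QC$ can each be
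essentially unitary and have no common essentially unitary extension
(Theorem~\ref{thm:numerical}). Of the two conclusions of the Abramsky--Jagadeesan
theorem, only the Gram identities therefore have a greatest domain of validity.

\subsection{Related Work}

\noindent\emph{Causal types.}
Validity conditions for process matrices~\cite{OCB12} were extended to all orders
by Bisio and Perinotti~\cite{BP19} and, categorically, by Kissinger and
Uijlen~\cite{KU19}. Simmons and Kissinger~\cite{SK24} characterize the valid
wirings. Section~\ref{sec:causal} adapts this theory to $\Perm(\CC)$, using the
decomposition into identity and traceless parts from~\cite{BP19}. Our signs are
the three-valued bookkeeping familiar from coherence spaces~\cite{Retore97}.

\noindent\emph{Unitary higher-order processes.}
Ara\'ujo, Feix, Navascu\'es and Brukner~\cite[Theorem~2]{AFNB17} show that a
process matrix preserves unitaries exactly when it is the Choi operator of a
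unitary. That is the second-order ancestor of our main theorem. The closest work
at higher order is that of Hirata and Tsukada~\cite{HT26}. They build a category
$\mathbf{CausHilb}$ of pure causal maps and use it to prove a calculus with
quantum conditionals sound, and they also study full abstraction and
definability. They observe that controlling a qubit function and returning the
selector in a tensor is unsound, and repair the rule by delaying the selector.
Our $\parr$-typed control is the multiplicative form of their rule. Other calculi
for coherent control are given in~\cite{BPP26,LVV26}. Wilson and
Chiribella~\cite{WC22} and Hefford and Wilson~\cite{HW25} construct unitary
supermaps from locality principles.

\noindent\emph{The present approach.}
In Hilbert spaces, the fact that causal maps compose is thus known. Our
contribution is the converse at all types with tests definable in $\QC$, the
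reduction to the equations~\eqref{eq:intro}, and the three limiting results. A
loop of $\Perm(\CC)$ need not have an integer value, so its ports cannot simply
be read as Hilbert spaces. We test with probes that never close a loop. Each is a
swap test~\cite{BCWW01} followed by a controlled swap. The reduction to single
wires iterates the known fact that an input of a unitary which influences neither
of two outputs does not influence them jointly~\cite{LB21}.

\noindent\emph{Structure of the paper.}
Section~\ref{sec:informal} explains the probes on one slot.
Section~\ref{sec:carrier} recalls the carrier and defines extensions.
Section~\ref{sec:causal} constructs $\HU$, Section~\ref{sec:probes} develops the
tests, and Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:limits} proves the limiting results, and
Section~\ref{sec:supermaps} treats Hilbert-space supermaps. The theorem
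of~\cite{AJ} is not used in the proofs.

\section{Hereditary unitarity, informally}
\label{sec:informal}

Consider a process with one slot. It sends an output $o$ into the slot and
receives an input $j$ back. A matching that joins $j$ to $o$ has a permutation as
its boundary matrix. Yet filling the slot with a wire closes a loop, which
multiplies the result by a scalar different from~$1$. We must require that $j$
does not influence $o$.

To detect influence, fill the slot as follows. Run a swap test between $o$ and a
spare wire $o'$, and record the outcome in a selector. Then use the selector to
decide whether $j$ is swapped with a spare wire $j'$. Only the selector's address
crosses the slot, so no loop of ports can form. For a unitary boundary $U$, the
result is unitary exactly when $\sigma_j$ commutes with $U^\dagger\sigma_oU$.

With two slots, each may influence the other, as in the quantum switch. Probing
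both at once shows that what must vanish is a second difference. With more slots
one obtains~\eqref{eq:intro}. Nested function types bring no new kind of
equation. They only change the list of feedbacks that a context can perform.

\section{The Carrier and Extensions of $\QC$}
\label{sec:carrier}

\subsection{Points and boundary matrices}

We recall the setting of~\cite{AJ}. An object of $\Perm(\CC)$ is a finite family
of signed finite sets of ports. A morphism is a matrix whose entries are formal
linear combinations of port matchings. Composition follows paths, and each closed
loop contributes a fixed real factor $d>0$, $d\ne1$. This is a $\CC$-linear
dagger compact closed category. A tensor product of nonzero morphisms is nonzero,
since distinct pairs of basis elements have distinct products. In particular,
adding idle wires does not affect an equation, and we often leave them implicit.

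The register $\HH_n$ is the family of $n$ copies of one positive port. Its
endomorphisms are the $n\times n$ matrices, with matrix units $e_{ik}$, and its
categorical dimension is $\dim\HH_n=nd$. \emph{Raw types} are built from literals
$\R_n,\R_n^*$ $(n\geq1)$ by $\otimes$ and $\parr$, with De Morgan duality. A type
is \emph{positive} if no $\R_n^*$ occurs in it. Put $q:=\R_1$. The assignment $O$
sends $\R_n$ to $\HH_n$, preserves duals, and sends both connectives to the
carrier tensor.

A \emph{sequent} $\Sigma$ is a nonempty list of raw types, and a \emph{point} of
$\Sigma$ is a carrier morphism $a:\mathbf 1\to O(\Sigma)$. A morphism
$O(A)\to O(B)$ is identified with its name, a point of $(A^*,B)$. The name of
$\id_X$ is the \emph{axiom} $\eta_X$. Let $L(\Sigma)$ be the set of literal
occurrences. Those of the form $\R_n$ are \emph{outputs} and the others are
\emph{inputs}. For $S\subseteq L(\Sigma)$, write $S^+$ for its outputs and $S^-$
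for its inputs. An occurrence is \emph{bare} if it is a whole formula of
$\Sigma$.

Let $\A^-_\Sigma$ and $\A^+_\Sigma$ be the tensor products of the input and output
registers. Bending the inputs of $a$ gives its boundary matrix, which has a
unique expansion
\begin{equation}
 \label{eq:expansion}
 M(a)=\sum_\pi a_\pi\otimes[\pi]:\A^-_\Sigma\longrightarrow\A^+_\Sigma .
\end{equation}
Here $\pi$ ranges over bijections from inputs to outputs, and $a_\pi$ is a complex
matrix on the qudit addresses. Morphisms of this form compose by multiplying
matrices and bijections, without loops. Replacing $[\pi]$ by its permutation
matrix $\underline\pi$ preserves composition and dagger, and gives the numerical
matrix $\mathbf M(a)$.

We call $a$ \emph{unitary} if $M(a)$ satisfies both Gram identities. As
in~\cite{AJ}, we call it \emph{essentially unitary} if $\mathbf M(a)$ is unitary.
The first property implies the second.

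A sequent is \emph{balanced} if it has as many inputs as outputs and its two
address spaces have equal dimension. A sequent with a unitary point is balanced:
some bijection $\pi$ must exist, and $\sum_\pi a_\pi$ is a unitary matrix. On a
balanced sequent $\A^-_\Sigma\cong\A^+_\Sigma$. Since endomorphism algebras are
finite-dimensional, the first Gram identity then implies the second.

\subsection{Extensions and contexts}

The \emph{multiplicative rules} on points are:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item permute formulas, or replace $X,Y$ by $X\parr Y$, or the reverse;
\item from $a$ on $(\Gamma,X)$ and $b$ on $(\Theta,Y)$, form $a\otimes b$ on
 $(\Gamma,\Theta,X\otimes Y)$;
\item from $a$ on $(\Gamma,X)$ and $b$ on $(X^*,\Theta)$, form the cut $a\cdot b$
 on $(\Gamma,\Theta)$.
\end{enumerate}
The core $\QC$ has two more constructors. For positive $P,Q$ with $(P^*,Q)$
balanced, each unitary address matrix $V$ gives a \emph{gate} $u_V:P\to Q$, whose
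ports run straight through. For $f_1,\dots,f_n:A\to P$, \emph{control} gives
\begin{equation}
 \label{eq:ctrl}
 \ctrl_n(f_1,\dots,f_n)=\sum_i e_{ii}\otimes f_i:
 \R_n\otimes A\longrightarrow\R_n\otimes P .
\end{equation}
Here $P$ is positive, and $A=A_1\otimes\dots\otimes A_k\otimes D$ with $D$
positive.

A point is \emph{derivable} if it is obtained from axioms and gates by (R1)--(R3)
and control. It is \emph{definable} if it is obtained by (R1) from the name of a
$\QC$-morphism. Definable points are derivable. On sequents with at least two
formulas, (R1) expresses currying, duality and coherence, (R2) expresses tensor,
and (R3) expresses composition. On such sequents the rules therefore preserve
definability.

\begin{definition}[Extension]
An \emph{extension} of $\QC$ is a class of points, on sequents with at least two
formulas, that contains the definable ones and is closed under
\textup{(R1)--(R3)} among such sequents. Its \emph{first-order} points are those
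in which every literal is bare.
\end{definition}

Closure under control is not assumed. The gates $u_I$ identify $\otimes$ with
$\parr$ on positive types, so morphisms between positive types may be regarded as
first-order points.

\begin{lemma}[Mix and flattening]
\label{lem:mix}
Every extension is closed under Mix, which takes $a$ on $\Gamma$ and $b$ on
$\Theta$ to $a\otimes b$ on $(\Gamma,\Theta)$. Moreover $\eta_X$ is definable as
a point of $(X^*,\Lambda_X)$, where $\Lambda_X$ lists the literals of $X$.
\end{lemma}

\begin{proof}
We claim that $\eta_X\otimes\eta_Y$ is definable on $(X^*,X,Y^*,Y)$. For literals
it comes from $u_I:\R_m\otimes\R_n\to\R_m\parr\R_n$. Otherwise we may assume by
symmetry that $X=X_1\otimes X_2$. Apply (R2) to $\eta_{X_1}\otimes\eta_Y$ and
$\eta_{X_2}$, and then (R1). This proves the claim by induction. Mix follows by
cutting one formula of $a$ and one of $b$ against this point. The second
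assertion is also an induction, using (R2) when $X$ is a par, and Mix and (R1)
when $X$ is a tensor.
\end{proof}

We call the latter point the \emph{flattening} of $X$. Note that several bare
outputs of a definable point can be fed together into a first-order morphism of
$\QC$. Join them by $\parr$, convert to $\otimes$ by a gate $u_I$, and cut against
the curried morphism.

\begin{definition}[Context]
Let $X$ be the par of the formulas of $\Sigma$. A \emph{context} for $\Sigma$ is a
definable point $t$ of $(X^*,\Lambda)$, where $\Lambda$ is a nonempty list of
literals. For a point $a$ of $\Sigma$, put $t[a]:=a\cdot t$.
\end{definition}

\section{Causal Points and the Gram Identities}
\label{sec:causal}

\subsection{Signs and components}

\begin{definition}[Sign]
\label{def:sign}
For $S\subseteq L(X)$ define $v_X(S)\in\{-,0,+\}$ as follows. The sign is $0$
exactly when $S$ is empty. Suppose $S$ is nonempty.
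\begin{enumerate}[label=\textup{(\roman*)}]
\item In $\R_n$ the sign is $+$, and in $\R_n^*$ it is $-$.
\item In $X_1\otimes X_2$ it is $-$ exactly when some $S\cap L(X_i)$ has sign $-$.
\item In $X_1\parr X_2$ it is $+$ exactly when some $S\cap L(X_i)$ has sign $+$.
\end{enumerate}
A sequent is read as the par of its formulas. Sets of sign $-$ are
\emph{forbidden}.
\end{definition}

By induction $v_{X^*}(S)=-v_X(S)$, where $L(X^*)$ is identified with $L(X)$. A
nonempty set of inputs has sign $-$, and a nonempty set of outputs has sign $+$.

For a point $a$ put $\rho_a:=aa^\dagger$. An endomorphism of $O(\Sigma)$ has two
legs at each literal $\ell$. Let $\E_\ell$ join those two legs, divide by the
dimension of the register, and put an identity wire in their place. These
normalized partial traces are commuting idempotents. Hence the operators
\[
 \PP_S:=\prod_{\ell\in S}(1-\E_\ell)\prod_{\ell\notin S}\E_\ell
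 \qquad(S\subseteq L(\Sigma))
\]
are idempotents that annihilate one another and sum to $1$.

\begin{definition}[Hereditary unitarity]
\label{def:HU}
A point $a$ of $\Sigma$ is \emph{causal} if
\[
 \PP_\varnothing\rho_a=\id/\dim\A^+_\Sigma,
 \qquad
 \PP_S\rho_a=0\quad\text{for every forbidden }S .
\]
It is \emph{hereditarily unitary} if in addition $\Sigma$ is balanced. The class
of these points is $\HU$.
\end{definition}

The sum of the $\PP_S$ over all sets of inputs is the product of the $\E_o$ over
all outputs. It sends $\rho_a$ to the transpose of $M(a)^\dagger M(a)$, tensored
with $\id/\dim\A^+_\Sigma$. Therefore
\begin{equation}
 \label{eq:isometry}
 M(a)^\dagger M(a)=\id
 \iff
 \begin{cases}
 \PP_\varnothing\rho_a=\id/\dim\A^+_\Sigma,\ \text{and}\\
 \PP_S\rho_a=0\ \text{for every nonempty set $S$ of inputs.}
 \end{cases}
\end{equation}

For the single wire $\eta_q$, the nonzero components are $\id/d$ at the empty set
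and $\eta_q\eta_q^\dagger-\id/d$ at the set of both ends. Taking tensor products,
for a matching $\pi$ on a sequent built from $q$ and $q^*$ we obtain
\begin{equation}
 \label{eq:wires}
 \PP_S\rho_\pi\neq0\iff S\text{ is a union of wires of }\pi .
\end{equation}

\subsection{Closure}

\begin{proposition}[Soundness]
\label{prop:sound}
Every point of $\HU$ is unitary. The class $\HU$ contains all derivable points and
is closed under \textup{(R1)--(R3)}. If $a_1,\dots,a_n\in\HU$ are points of any
one sequent $\Sigma$, then the point $c$ of $(\R_n^*,\Sigma,\R_n)$ with
$M(c)=\sum_ie_{ii}\otimes M(a_i)$ is in $\HU$.
\end{proposition}

\begin{proof}
Unitarity follows from~\eqref{eq:isometry} and balance. All the operations
preserve balance, so we check causality. Rule (R1) does not change signs.

\emph{Tensor.} We have
$\PP_{S_1\cup S_2}\rho_{a\otimes b}=\PP_{S_1}\rho_a\otimes\PP_{S_2}\rho_b$, which
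gives the empty component. Suppose $S_1\cup S_2$ is forbidden although neither
$S_i$ is. Its parts in $\Gamma$ and $\Theta$ do not have sign $+$. So $S_1$ is
empty or its part in $X$ has sign $+$, and likewise for $S_2$ and $Y$. They are
not both empty. Thus the part in $X\otimes Y$ has sign $+$, a contradiction.

\emph{Cut.} We have $\rho_{a\cdot b}=\rho_a*\rho_b$, where $*$ joins both legs of
each literal of $X$ to the corresponding legs in $X^*$. For $\ell\in L(X)$, the
diagrams $(\E_\ell x)*y$ and $x*(\E_\ell y)$ are equal. So for
$S_1\subseteq L(\Gamma)$ and $S_2\subseteq L(\Theta)$,
\[
 \PP_{S_1\cup S_2}\,\rho_{a\cdot b}
 =\sum_{N\subseteq L(X)}(\PP_{S_1\cup N}\rho_a)*(\PP_{N\cup S_2}\rho_b).
\]
Let $S_1\cup S_2$ be forbidden or empty, so that neither $S_i$ has sign $+$. A
nonempty $N$ has sign $-$ in $X$ or in $X^*$, and the corresponding factor
vanishes. The term $N=\varnothing$ vanishes unless $S_1=S_2=\varnothing$. In that
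case it equals
\[
 \frac{\dim O(X)}{\dim\A^+_{\Gamma,X}\,\dim\A^+_{X^*,\Theta}}\,\id
 =\frac{\id}{\dim\A^+_{\Gamma,\Theta}} .
\]

\emph{Control.} A forbidden or empty set $S$ omits the bare selector output $o$.
Since $e_{ii}e_{kk}=0$ for $i\ne k$,
\[
 \E_o\rho_c=\frac1{nd}\sum_i e_{ii}\otimes\rho_{a_i}\otimes\id .
\]
If $S$ meets $\Sigma$, its part there is forbidden and $\PP_S$ kills every term.
Otherwise $\PP_S$ first replaces each $\rho_{a_i}$ by $\id/\dim\A^+_\Sigma$. The
sum becomes $\id/(nd\dim\A^+_\Sigma)$, which has only the required empty
component.

\emph{Derivable points.} For positive $P,Q$, a forbidden set of $(P^*,Q)$ contains
only inputs. So gates and axioms on literals are causal by~\eqref{eq:isometry}.
The other axioms follow by (R1) and (R2). The control~\eqref{eq:ctrl} is the one
just treated, followed by $u_I:\R_n\parr P\to\R_n\otimes P$.
\end{proof}

\section{Probes and Feedback Equations}
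\label{sec:probes}

\subsection{The equations}

Let $U$ be a morphism between tensor products of registers. For an input or
output $\ell$, let $\ell'$ be an idle wire carrying the same register. For a set
$K$ of inputs, $\sigma_K$ swaps each $\ell\in K$ with $\ell'$ before $U$. For a
set $T$ of outputs, $\sigma_T$ does the same after $U$. For a set $J$ of inputs,
put
\[
 \Delta_{J,T}(U):=\sum_{K\subseteq J}(-1)^{|K|}\,
 \sigma_K\,U^\dagger\sigma_T\,U\,\sigma_K .
\]
All factors have the form~\eqref{eq:expansion}, so $d$ does not appear. For
$j\notin J$,
\begin{equation}
 \label{eq:recursion}
 \Delta_{J\cup\{j\},T}(U)=\Delta_{J,T}(U)-\sigma_j\,\Delta_{J,T}(U)\,\sigma_j .
\end{equation}

\begin{definition}[Legal feedback]
A \emph{feedback} $\mu$ is a nonempty set of disjoint pairs, each consisting of an
output and an input. It is \emph{legal} for $\Sigma$ if the union of every
nonempty subset of $\mu$ is forbidden. Write $\Delta_\mu:=\Delta_{J,T}$, where $J$
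and $T$ are the inputs and outputs of $\mu$.
\end{definition}

\begin{lemma}[From equations to components]
\label{lem:components}
If $\Delta_{J,T}(M(a))=0$, then $\PP_{J\cup T}\rho_a=0$.
\end{lemma}

\begin{proof}
Put $U=M(a)$ and $Z=U^\dagger\sigma_TU$. In the diagram of $Z$, an output of $U$
outside $T$ runs into $U^\dagger$. For $o\in T$, the two legs at $o$ are led out
at $o'$. Thus, up to bending legs, $Z$ is the partial trace of $\rho_a$ over the
outputs outside $T$. Bending commutes with $\E_j$ for each input $j$.

The normalized trace of $\sigma_KZ\sigma_K$ over the wires $j'$ $(j\in J)$ is
$\prod_{j\in K}\E_j\,Z$. Tracing the hypothesis therefore gives
$\prod_{j\in J}(1-\E_j)Z=0$. This says that
$\prod_{j\in J}(1-\E_j)\prod_{o}\E_o\,\rho_a=0$, where $o$ ranges over the outputs
outside $T$. The operator applied here is a factor of $\PP_{J\cup T}$.
\end{proof}

\subsection{Probes}

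Label the addresses of $\R_2$ by $\mathbb F_2$. For a set $T$ of wires, let
$\mathsf{CS}_T:=\ctrl_2(\id,\sigma_T)$, and let $\mathsf{ST}_T$ be its conjugate by
the Hadamard gate on the selector. Both are first-order morphisms of $\QC$, and
for empty $T$ both are $\id_{\R_2}$. With $\Pi_T^s:=\frac12(\id+(-1)^s\sigma_T)$,
\begin{equation}
 \label{eq:swaptest}
 \mathsf{ST}_T=\sum_{c,s\in\mathbb F_2}\ket{c+s}\bra c\otimes\Pi_T^s,
 \qquad
 \mathsf{ST}_{T_1}\mathsf{ST}_{T_2}=\mathsf{ST}_{T_1\sqcup T_2}.
\end{equation}

A \emph{slot system} $\cS$ is a nonempty set $J$ of inputs together with pairwise
disjoint, possibly empty, sets $T_j$ of outputs $(j\in J)$. Write
$T_K:=\bigcup_{j\in K}T_j$. The \emph{probe} at $j$ is
\[
 \mathsf{CS}_{\{j\}}\,\mathsf{ST}_{T_j}
 =\sum_{c,s\in\mathbb F_2}\ket{c+s}\bra c\otimes\sigma_j^{c+s}\otimes\Pi^s_{T_j},
\]
with a selector of its own. To \emph{insert} it, feed the outputs $T_j$ of $U$ into
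the probe, and feed the probe's output $j$ into $U$. Each summand is a tensor
product, so its factors slide to the two sides of $U$. Inserting all the probes,
in any order, gives
\begin{equation}
 \label{eq:probed}
 U^\cS=\sum_{c,s\in\mathbb F_2^J}\ket{c+s}\bra c\otimes\Pi^s\,U\,\sigma^{c+s},
 \qquad
 \Pi^s:=\prod_j\Pi^{s_j}_{T_j},\quad \sigma^r:=\prod_j\sigma_j^{r_j}.
\end{equation}

\begin{lemma}[Gram matrix of a probed morphism]
\label{lem:gram}
Let $\cS$ be a slot system for $U$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $U^\cS$ is unitary, then $\Delta_{J,T_J}(U)=0$.
\item If $U$ is unitary and $\Delta_{K,T_K}(U)=0$ for all nonempty $K\subseteq J$,
 then $U^\cS$ is unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Pi^s$ are mutually orthogonal self-adjoint idempotents. So
$(U^\cS)^\dagger U^\cS$ is diagonal in the selectors, with blocks
$G_c=\sum_r\sigma^rU^\dagger\Pi^{c+r}U\sigma^r$. Write $s(K)=\sum_{j\in K}s_j$.
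Substituting $\Pi^s=2^{-|J|}\sum_{K\subseteq J}(-1)^{s(K)}\sigma_{T_K}$ gives
\[
 G_c=2^{-|J|}\sum_{K\subseteq J}(-1)^{c(K)}
 \sum_{N\subseteq J\setminus K}\sigma_N\,\Delta_{K,T_K}(U)\,\sigma_N .
\]
Hence $\Delta_{J,T_J}(U)=\sum_c(-1)^{c(J)}G_c$. This is zero when every $G_c$ is
the identity, which proves~(i). In~(ii) only $K=\varnothing$ contributes, and it
gives $G_c=\id$. Balance supplies the second Gram identity.
\end{proof}

A \emph{transversal} of $\cS$ is a feedback all of whose pairs have the form
$\{o,j\}$ with $j\in J$ and $o\in T_j$. It need not use every $j$.

\begin{lemma}[Single wires suffice]
\label{lem:atomic}
If $U$ is unitary and $\Delta_\mu(U)=0$ for every transversal $\mu$ of $\cS$, then
$\Delta_{J,T_J}(U)=0$.
\end{lemma}

\begin{proof}
Induct on $|J|+|T_J|$. The hypothesis passes to any system obtained by shrinking
$J$ or the $T_j$. If $T_J$ is empty, the expression is
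$\sum_K(-1)^{|K|}\id=0$. If some but not all of the $T_j$ are empty, remove such a
$j$ and use~\eqref{eq:recursion}. If all are singletons, the conclusion is one of
the hypotheses.

Otherwise split some $T_j$ into nonempty sets $T^{(1)}$ and $T^{(2)}$. Let $V$ be
$U$ with all probes except the one at $j$ inserted. By induction and
Lemma~\ref{lem:gram}(ii), $V$ is unitary, and it stays unitary when a probe for
$(j,T^{(1)})$ or for $(j,T^{(2)})$ is inserted. Apply Lemma~\ref{lem:gram}(i) to
$V$ and these one-slot systems. It shows that $\sigma_j$ commutes with
$V^\dagger\sigma_{T^{(1)}}V$ and with $V^\dagger\sigma_{T^{(2)}}V$. Since
$VV^\dagger=\id$, their product is $V^\dagger\sigma_{T_j}V$. Thus
$\Delta_{\{j\},T_j}(V)=0$. By Lemma~\ref{lem:gram}(ii), inserting the probe for
$(j,T_j)$ into $V$ gives a unitary. That unitary is $U^\cS$, and
Lemma~\ref{lem:gram}(i) concludes.
\end{proof}

\subsection{Typing the probes}

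\begin{proposition}[Every forbidden set can be probed]
\label{prop:tests}
Let $S$ be forbidden in $X$. There is a slot system $\cS$ with $J\subseteq S^-$
and $T_J=S^+$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K\cup T$ is forbidden whenever $\varnothing\neq K\subseteq J$ and
 $T\subseteq T_K$, so every transversal is legal;
\item some context $t$ satisfies $M(t[a])=M(a)^\cS$ for all points $a$ of $X$, up
 to the order of the wires.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $X$, building a context whose diagram consists of the probes and of
identity wires for the remaining literals. If $X$ is a literal, it is an input
$j$. Take $J=\{j\}$ and $T_j=\varnothing$. Let $t$ be $\mathsf{CS}_{\{j\}}$, with
its output $j$ in the role of $X^*$. For compound $X$, put $S_i:=S\cap L(X_i)$.

If $X=X_1\parr X_2$, each $S_i$ is forbidden or empty. In the first case take the
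system and context $t_i$ given by induction. In the second take no slots, and let
$t_i$ be the flattening of $X_i$. Use the union of the systems, and combine $t_1$
and $t_2$ by (R2). A set $K\cup T$ as in (i) meets each $X_i$ in a forbidden or
empty set, so it is forbidden.

If $X=X_1\otimes X_2$, we may assume that $S_1$ is forbidden. Take its system and
context $t_1$, choose $j\in J$, and enlarge $T_j$ by $S_2^+$. A set $K\cup T$
meets $X_1$ in a forbidden set, which gives (i). If $S_2^+$ is empty, Mix $t_1$
with the flattening of $X_2$. Otherwise feed the bare outputs $S_2^+$ of that
flattening into $\mathsf{ST}_{S_2^+}$. Then cut the selector output of this swap
test against the selector input of the probe at $j$ in $t_1$. This is one cut on
the bare literal $\R_2$, and by~\eqref{eq:swaptest} it produces the probe for the
enlarged $T_j$. In both cases, (R1) then forms $X^*=X_1^*\parr X_2^*$.
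\end{proof}

\section{The Greatest Unitary Extension}
\label{sec:main}

\begin{theorem}[Characterization of hereditary unitarity]
\label{thm:main}
Let $a$ be a point of a sequent with at least two formulas, for example any
carrier morphism between raw types. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $a$ lies in an extension of $\QC$ whose points are all unitary.
\item $a$ lies in an extension of $\QC$ whose first-order points are unitary.
\item $t[a]$ is unitary for every context $t$.
\item $M(a)$ is unitary, and $\Delta_\mu(M(a))=0$ for every legal feedback $\mu$.
\item $a\in\HU$.
\end{enumerate}
Thus $\HU$ is the greatest extension of $\QC$ that satisfies both Gram identities,
and also the greatest that satisfies them at first order.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:sound} gives (e)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is
immediate.

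(b)$\Rightarrow$(c). By Lemma~\ref{lem:mix} and (R1), the extension contains
$a\otimes\eta_q$ on $(X,q^*,q)$, where $X$ is the par of the sequent. Cutting with
$t$ gives the first-order point $t[a]\otimes\eta_q$. It is unitary, and so $t[a]$
is unitary.

(c)$\Rightarrow$(d). The flattening context shows that $U=M(a)$ is unitary. Let
$S$ be forbidden. Proposition~\ref{prop:tests}(ii) and Lemma~\ref{lem:gram}(i)
give $\Delta_{J,S^+}(U)=0$ for some $J\subseteq S^-$. By~\eqref{eq:recursion},
$\Delta_{S^-,S^+}(U)=0$. Apply this to the union of the pairs of a legal feedback.

(d)$\Rightarrow$(e). Unitarity gives balance and, by~\eqref{eq:isometry}, the
empty component. Let $S$ be forbidden, with slot system as in
Proposition~\ref{prop:tests}. Its transversals are legal, so
Lemma~\ref{lem:atomic} gives $\Delta_{J,S^+}(U)=0$. By~\eqref{eq:recursion},
$\Delta_{S^-,S^+}(U)=0$, and Lemma~\ref{lem:components} gives $\PP_S\rho_a=0$.
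\end{proof}

In particular, a morphism that passes the finitely many single-use tests in this
proof may be used any number of times, under control, and together with all other
such morphisms.

Feedbacks of every size are needed in (d). Take $k$ formulas $q\otimes q^*$, with
outputs $o_i$ and inputs $j_i$, and match $j_i$ with $o_{i+1}$ cyclically. The
legal feedbacks are the nonempty sets of pairs $\{o_i,j_i\}$. A proper one
contains some $j_i$ but not $o_{i+1}$. Then $\sigma_{j_i}$ commutes with
$U^\dagger\sigma_TU$, and the equation holds. The equation for all $k$ pairs
fails, since its terms are distinct matchings.

\begin{corollary}[Loops cancel]
Neither the class $\HU$ nor composition within it depends on $d$.
\end{corollary}

\begin{proof}
Condition (d) does not involve $d$. For $a,b\in\HU$, write
$M(a\cdot b)=\sum_\pi c_\pi(d)\otimes[\pi]$. The matrices $c_\pi(d)$ are
polynomial in $d$. The coefficient of the identity matching in the first Gram
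identity gives $\sum_\pi c_\pi(d)^\dagger c_\pi(d)=I$ for all $d>1$. The
polynomials are therefore bounded on $(1,\infty)$, hence constant.
\end{proof}

\section{Control, Definability, and the Numerical Matrix}
\label{sec:limits}

\subsection{The exact range of control}

\begin{theorem}[Codomains of control]
\label{thm:control}
Let $B$ be a raw type.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $A$ and all $f_1,\dots,f_n:A\to B$ in $\HU$, the map
 $\sum_ie_{ii}\otimes f_i$ is in $\HU$ at type $\R_n\otimes A\to\R_n\parr B$. If
 $B$ is positive, it is also in $\HU$ with codomain $\R_n\otimes B$.
\item If $B$ is not positive, there are $f_0,f_1:A\to B$ in $\QC$, with $A$ as
 in~\eqref{eq:ctrl}, for which
 $\sum_ie_{ii}\otimes f_i:\R_2\otimes A\to\R_2\otimes B$ is not in $\HU$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:sound} and the gate $u_I$. For (ii),
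let $j$ be an input of $B$, of type $\R_m^*$. Put $E=\R_m^*\parr\R_m$ and
$A=(\R_m^*\parr B)\otimes E\otimes\R_m$. There is a definable wiring
$\iota:B\otimes E\to B$ that routes $j$ through $E$. If $B$ is the literal $j$,
apply (R2) to two axioms. Each enclosing connective is then added by (R2) with an
axiom, followed by (R1).

Let $f_0$ apply the second argument to the third, and the first argument to the
result. Let $f_1$ apply the first argument to the third, and then use $\iota$.
Their boundary matrices $U_0,U_1$ are wire permutations that send $j$ to different
outputs. So $U_1^\dagger U_0$ moves $j$, and does not commute with $\sigma_j$.

Let $o$ be the selector output. The pair $\{o,j\}$ has sign $-$ in
$\R_2\otimes B$, so it forms a legal feedback. For $U=\sum_ie_{ii}\otimes U_i$,
\[
 U^\dagger\sigma_oU
 =\sum_{i,k}\bigl(\sigma_o(e_{kk}\otimes e_{ii})\bigr)\otimes U_i^\dagger U_k .
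\]
The four left-hand factors are linearly independent. Hence this operator does not
commute with $\sigma_j$, and Theorem~\ref{thm:main}(d) fails.
\end{proof}

\subsection{The core is not complete}

Write $\bar\Sigma$ for $\Sigma$ with every $\R_n$ replaced by $q$, and call
$\Sigma$ \emph{plain} if $\bar\Sigma=\Sigma$. Consider a derivation on plain
sequents that uses only axioms, gates $u_I$, and (R1)--(R3). Its value is
$d^k[\pi]$, where $k$ counts loops. By Proposition~\ref{prop:sound} it is unitary,
so $k=0$. We call the matchings obtained in this way \emph{elementary}.

\begin{lemma}[Expansion]
\label{lem:expansion}
Every derivable point of $\Sigma$ is a sum of terms $\alpha\otimes[\pi]$, with
$\alpha$ an address matrix and $\pi$ elementary on $\bar\Sigma$.

More generally, let $b,z$ be points of a plain sequent whose par is $Z$, with $b$
derivable. Every point of $\Sigma$ derivable with $b+z$ as an extra axiom is a
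derivable point plus a sum of terms $\alpha\otimes\pi[z^m]$. Here $m\ge1$, the
matching $\pi$ is elementary on $(Z^*,\dots,Z^*,\bar\Sigma)$, and $\pi[z^m]$ is
its cut against a copy of $z$ at each of the $m$ formulas $Z^*$.
\end{lemma}

\begin{proof}
Induct on the derivation, regarding the terms of the first assertion as the case
$m=0$. Axioms and gates are single terms, and $z=\eta_Z[z]$. The rules (R1)--(R3)
are linear in each premise and act separately on address matrices and matchings,
carrying the formulas $Z^*$ along. Control sends a term of branch $i$ to the term
with address matrix $e_{ii}\otimes\alpha$, whose matching is obtained from $\pi$
and $\eta_q$ by (R2) and (R1). At each step, the terms with $m=0$ sum to the value
of the same derivation with $b$ in place of $b+z$.
\end{proof}

Let $x_1,\dots,x_4$ be copies of $q$, and let $w$ match $x_i^*$ with $x_i$ on the
sequent $(X_1,X_2)$, where
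\[
 X_1=(x_1^*\parr x_2)\otimes(x_3^*\parr x_4),
 \qquad
 X_2=(x_2^*\parr x_3)\otimes(x_4^*\parr x_1).
\]
This wiring comes from Simmons and Kissinger's reading~\cite[Section~5.3]{SK24} of
the formula with which Nguy\~{\^e}n and Stra{\ss}burger separate pomset logic from
BV~\cite{NS23}. To exclude it from $\QC$ we use the weight $\frac12$ on a pentagon,
a device familiar from contextuality~\cite{KCBS08}.

\begin{theorem}[Incompleteness]
\label{thm:incomplete}
The matching $w$ is in $\HU$, and is not a linear combination of definable points.
\end{theorem}

\begin{proof}
Take the wires indexed by a nonempty $W\subseteq\mathbb Z/4$. Call $i$ an exit if
$i\in W$ and $i+1\notin W$. The union of these wires has sign $-$ in $X_1$ exactly
when there is an odd exit, and in $X_2$ exactly when there is an even exit. An odd
and an even index are adjacent, so they cannot both be exits. The union therefore
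has sign $+$. By~\eqref{eq:wires} and~\eqref{eq:isometry}, $w\in\HU$.

By Lemma~\ref{lem:expansion}, it remains to show that $w$ is not elementary. We use
probabilistic coherence spaces~\cite{DE11}. The polar of a set of nonnegative
vectors consists of the nonnegative vectors whose inner product with each of them
is at most $1$. Interpret $q$ by the subprobability vectors on $\{0,1\}$, duality
by the polar, and $\otimes$ by the double polar of the set of product vectors. This
is a model of multiplicative linear logic in which axioms are identity matrices
and cut is matrix multiplication~\cite{DE11}.

By induction, each plain positive type is interpreted by all subprobability
vectors, and its dual by the unit cube. So the gates $u_I$ are valid in the model.
Hence, for an elementary matching, the indicator of the bit assignments that agree
along every wire belongs to the interpretation of its sequent. If $w$ were
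elementary, we would have
\begin{equation}
 \label{eq:pcoh}
 \sum_{p\in\{0,1\}^4}\xi_1(p)\,\xi_2(p)\le1
\end{equation}
whenever $\xi_i$ lies in the polar of $X_i$.

The type $q^*\parr q$ is interpreted by the substochastic matrices, each of which
is dominated by a convex combination of functions. So $\xi_1\geq0$ is in the polar
of $X_1$ if it gives weight at most $1$ to every set
$\{p:p_2=f(p_1),\,p_4=g(p_3)\}$. For $X_2$ the sets are
$\{p:p_3=f(p_2),\,p_1=g(p_4)\}$. Arrange the strings
\[
 0000,\quad0101,\quad0011,\quad1110,\quad1001
\]
in a cycle. No set of the first kind contains two adjacent strings, and no set of
the second kind contains two distinct nonadjacent ones. Each set thus contains at
most two of the five. Giving each string weight $\frac12$ defines a vector in both
polars. The left side of~\eqref{eq:pcoh} is then $\frac54$, a contradiction.
\end{proof}

\subsection{No greatest essentially unitary extension}

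One would like Theorem~\ref{thm:main} to have an analogue with $\mathbf M$ in place
of $M$. The obstruction is that the numerical matrix forgets elements that a trace
can see. Put
\[
 Y:=q^{\otimes4},\qquad
 \kappa:=(\id-[(12)])(\id-[(34)]):O(Y)\to O(Y).
\]
Then $\tr\kappa=(d^2-d)^2\neq0$. With any number of idle wires, the numerical
matrices of the two factors are twice the projections onto $e_1-e_2$ and
$e_3-e_4$. Their product is zero. Hence a boundary matrix with $\kappa\otimes\id$
as its first or last factor has numerical matrix zero.

\begin{lemma}[Invisible perturbations]
\label{lem:invisible}
Let $Z$ be plain, and let $N$ be a set of four of its literals, all of one
polarity. Suppose $v_Z(\{\ell,\tilde\ell\})=+$ for every $\ell\in N$ and every
literal $\tilde\ell$ of the opposite polarity. Let $z$ be a matching on $Z$
composed with $\kappa$ at $N$. Then $\mathbf M(\pi[z^m])=0$ for every elementary
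$\pi$ and every $m\geq1$.
\end{lemma}

\begin{proof}
Suppose each copy of $Z^*$ has a literal in $N$ that $\pi$ joins to a literal in
some copy of $Z^*$. Choose one such wire for each copy. This defines a function on
the set of copies, and that function has a cycle, possibly of length one. Let $S$
be the union of the chosen wires along the cycle. It meets each copy on the cycle
in one literal of $N$ and one of the opposite polarity, and it meets no other
formula. Each such pair has sign $-$ in $Z^*$, so $S$ is forbidden. This
contradicts~\eqref{eq:wires}, because $\pi\in\HU$.

So in some copy all four literals of $N$ are joined directly to $\bar\Sigma$. The
$\kappa$ of that copy is then a first or last factor of $M(\pi[z^m])$.
\end{proof}

\begin{theorem}[Incompatible extensions]
\label{thm:numerical}
There are two extensions of $\QC$, each closed under control and consisting of
essentially unitary points, such that any extension containing both has a
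first-order point that is not essentially unitary.
\end{theorem}

\begin{proof}
Let $Y_1,\dots,Y_8$ be copies of $Y$, and put
\[
 X=(Y_1\otimes Y_2\otimes Y_3^*)\parr Y_4^*,
 \qquad
 X^*=(Y_1^*\parr Y_2^*\parr Y_3)\otimes Y_4 .
\]
Write $i\to k$ for four parallel wires from the inputs $Y_i^*$ to the outputs
$Y_k$, and mark the arrow if it carries $\kappa$. Define
\[
\begin{array}{lll}
 \text{on }(X,Y_5^*,Y_6):
 & b_1=(4\to1,\ 5\to2,\ 3\to6),
 & z_1=(4\xrightarrow{\kappa}2,\ 3\to1,\ 5\to6),\\[3pt]
 \text{on }(X^*,Y_7^*,Y_8):
 & b_2=(7\to4,\ 1\to3,\ 2\to8),
 & z_2=(1\xrightarrow{\kappa}3,\ 2\to4,\ 7\to8).
\end{array}
\]
The points $b_1,b_2$ are definable from axioms by (R1), (R2) and Mix.
Lemma~\ref{lem:invisible} applies to $z_1$ with $N=L(Y_4^*)$, and to $z_2$ with
$N=L(Y_3)$. Indeed, in both cases a literal of $N$ and a literal of the opposite
polarity first meet at a par.

Let $\mathcal E_i$ be the extension of points derivable with the extra axiom
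$b_i+z_i$. By Lemmas~\ref{lem:expansion} and~\ref{lem:invisible}, each point of
$\mathcal E_i$ has the numerical matrix of a derivable point. So it is essentially
unitary by Proposition~\ref{prop:sound}.

An extension containing both contains the cut $c=(b_1+z_1)\cdot(b_2+z_2)$ along
$X$. Following the wires gives
\[
\begin{array}{ll}
 b_1\cdot b_2=(5\to8,\ 7\to6),
 & z_1\cdot b_2=d^4\,(5\to6,\ 7\xrightarrow{\kappa}8),\\[3pt]
 b_1\cdot z_2=(5\xrightarrow{\kappa}6,\ 7\to8),
 & z_1\cdot z_2=(\tr\kappa)^2\,(5\to6,\ 7\to8).
\end{array}
\]
Thus $\mathbf M(c)$ is a permutation matrix plus $(d^2-d)^4$ times another. It
multiplies the all-ones vector by $1+(d^2-d)^4>1$, so it is not unitary. Gates
$u_I$ and (R1) make every literal of $c$ bare without changing this matrix.
\end{proof}

\section{Supermaps of Every Order}
\label{sec:supermaps}

The \emph{Hilbert interpretation} sends $\R_n$ to $\CC^n$ and has no ports.
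Points, extensions, contexts, causality and $\Delta_\mu$ are defined as before.
Balance now means only that the input and output dimensions agree. Causality is
then the usual condition for a pure deterministic higher-order map~\cite{BP19}. On
a sequent of slots $\R_m\otimes\R_n^*$ with one bare input and one bare output, it
says that $\rho_a$ is a process matrix.

\begin{theorem}[Unitary supermaps]
\label{thm:hilbert}
Theorem~\ref{thm:main} holds in the Hilbert interpretation. Moreover, let $V$ be
the boundary matrix of a hereditarily unitary Hilbert point of $\Sigma$. Extend
$\Sigma$ by a bare $q^*$ for each output and a bare $q$ for each input, and let
$\pi$ match each literal with its new partner. Then $V\otimes[\pi]$ is the boundary
matrix of a hereditarily unitary point of $\Perm(\CC)$.
\end{theorem}

\begin{proof}
Besides linearity and dagger compact closure, the proof of Theorem~\ref{thm:main}
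uses four properties of the carrier. Register dimensions are nonzero. Idle wires
do not affect equations. Unitarity implies balance. On a balanced sequent, the
first Gram identity implies the second. All four hold for finite-dimensional
Hilbert spaces, so the proof applies with $n$ in place of $nd$.

For the second assertion, $V\otimes[\pi]$ is unitary, so only the forbidden
components need checking. Each $\E_\ell$ is the tensor product of its address and
port versions. Hence a nonzero component is indexed by a set $S_1\cup S_2$, where
$S_1\subseteq L(\Sigma)$ is not forbidden and, by~\eqref{eq:wires}, $S_2$ is a
union of wires of $\pi$. We may assume $S_2\neq\varnothing$. If $S_2$ contains a
new output, the sign is $+$. Otherwise $S_1\cup S_2$ meets $\Sigma$ in the union
of $S_1$ and a nonempty set of outputs. Both connectives act monotonically on
signs ordered by ${-}<0<{+}$, so adding outputs cannot lower a sign. The part in
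$\Sigma$ is nonempty and therefore has sign $+$, as does the whole set.
\end{proof}

Thus $\HU$ realizes every unitary process matrix, with any number of slots, and
every hereditarily unitary Hilbert-space map of higher order. In both
interpretations, what a reversible theory may contain at any type is decided by
unitarity of the boundary together with the feedback equations. We have considered
only extensions inside a fixed linear carrier, and have not characterized the
image of $\QC$ inside $\HU$. Both questions remain open here.

\begin{thebibliography}{99}
\small

\bibitem{AC04}
S.~Abramsky and B.~Coecke (2004): \emph{A categorical semantics of quantum
protocols}. In: LICS 2004, pp.~415--425.

\bibitem{AJ}
S.~Abramsky and R.~Jagadeesan (2026): \emph{Essential Unitarity for Higher-Order
Quantum Computation (Extended Abstract)}. QPL 2026. arXiv:2611.06137.

\bibitem{AJfull}
S.~Abramsky and R.~Jagadeesan (2026): \emph{Essential Unitarity for Higher-Order
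Quantum Computation}. Full version. arXiv:2606.04080.

\bibitem{AFNB17}
M.~Ara\'ujo, A.~Feix, M.~Navascu\'es and \v{C}.~Brukner (2017): \emph{A
purification postulate for quantum mechanics with indefinite causal order}.
Quantum 1, 10. arXiv:1611.08535.

\bibitem{BPP26}
K.~Barsse, R.~P\'echoux and S.~Perdrix (2026): \emph{Higher-Order Programs with
Indefinite Causal Orders: a Linear Approach to Coherent Control of Quantum
Processes}. arXiv:2607.09534.

\bibitem{BP19}
A.~Bisio and P.~Perinotti (2019): \emph{Theoretical framework for higher-order
quantum theory}. Proceedings of the Royal Society A 475, 20180706.

\bibitem{BCWW01}
H.~Buhrman, R.~Cleve, J.~Watrous and R.~de~Wolf (2001): \emph{Quantum
fingerprinting}. Physical Review Letters 87, 167902.

\bibitem{DE11}
V.~Danos and T.~Ehrhard (2011): \emph{Probabilistic coherence spaces as a model of
higher-order probabilistic computation}. Information and Computation 209,
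pp.~966--991.

\bibitem{HW25}
J.~Hefford and M.~Wilson (2025): \emph{A BV-Category of Spacetime Interventions}.
Preprint.

\bibitem{HT26}
K.~Hirata and T.~Tsukada (2026): \emph{Causality in Pure Quantum Computation with
Quantum Control}. In: LICS 2026, LIPIcs 380, pp.~57:1--57:28. arXiv:2607.15926.

\bibitem{KL80}
G.~M.~Kelly and M.~L.~Laplaza (1980): \emph{Coherence for compact closed
categories}. Journal of Pure and Applied Algebra 19, pp.~193--213.

\bibitem{KU19}
A.~Kissinger and S.~Uijlen (2019): \emph{A categorical semantics for causal
structure}. Logical Methods in Computer Science 15(3). arXiv:1701.04732.

\bibitem{KCBS08}
A.~A.~Klyachko, M.~A.~Can, S.~Binicio\u{g}lu and A.~S.~Shumovsky (2008):
\emph{Simple test for hidden variables in spin-1 systems}. Physical Review Letters
101, 020403.

\bibitem{LVV26}
J.~Lamiroy, B.~Valiron and R.~Vilmart (2026): \emph{Intuitionistic Unitary Linear
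Logic: A Proof-Theoretical Approach to Purely Quantum Higher-Order}.
arXiv:2609.02661.

\bibitem{LB21}
R.~Lorenz and J.~Barrett (2021): \emph{Causal and compositional structure of
unitary transformations}. Quantum 5, 511. arXiv:2001.07774.

\bibitem{NS23}
L.~T.~D.~Nguy\~{\^e}n and L.~Stra{\ss}burger (2023): \emph{A System of Interaction
and Structure III: The Complexity of BV and Pomset Logic}. Logical Methods in
Computer Science 19(4). arXiv:2209.07825.

\bibitem{OCB12}
O.~Oreshkov, F.~Costa and \v{C}.~Brukner (2012): \emph{Quantum correlations with no
causal order}. Nature Communications 3, 1092.

\bibitem{Retore97}
C.~Retor\'e (1997): \emph{A semantic characterisation of the correctness of a proof
net}. Mathematical Structures in Computer Science 7, pp.~445--452.

\bibitem{SK24}
W.~Simmons and A.~Kissinger (2024): \emph{A complete logic for causal consistency}.
arXiv:2403.09297.

\bibitem{WC22}
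M.~Wilson and G.~Chiribella (2022): \emph{Polycategorical Constructions for Unitary
Supermaps of Arbitrary Dimension}. arXiv:2207.09180.

\end{thebibliography}
\end{document}
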